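\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\title[An isospectrality criterion for nilmanifolds]{An Isospectrality Criterion for Arbitrary Riemannian Nilmanifolds, with Examples}
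\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gornet showed how to lift isospectrality from $G/Z(G)$ to a strictly nonsingular nilpotent Lie group $G$. For an arbitrary simply connected nilpotent group $G$ and any rational normal subgroup $N$, we give a necessary and sufficient condition for two lattices to be isospectral for all, or equivalently for generic, lifts of a metric on $G/N$. We also find the exact hypothesis under which Gornet's original statement holds. One of our examples is a deformation that is isospectral on $p$-forms for all $p$ and does not come from almost inner automorphisms. It disproves a conjecture of Gornet.
\end{abstract}

\maketitle

\section{Introduction}

For a closed Riemannian manifold $(M,g)$, write $\spec(M,g)$ for the eigenvalues of the Laplacian on functions, repeated according to multiplicity. Manifolds with the same spectrum are \emph{isospectral}. This paper concerns Riemannian nilmanifolds $(\Gamma\bs G,g)$, where $G$ is a simply connected nilpotent Lie group, $g$ is a left invariant metric, and $\Gamma$ is a \emph{lattice}, that is, a discrete cocompact subgroup.

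The oldest source of isospectral nilmanifolds, apart from flat tori, is representation theory. Two lattices are \emph{representation equivalent} if the representations of $G$ on $L^2(\Gamma_1\bs G)$ and $L^2(\Gamma_2\bs G)$ are equivalent. Gordon and Wilson \cite{GW1} observed that the two quotients are then isospectral on $p$-forms for every $p$ and every $g$, and they produced such lattices by means of almost inner automorphisms. DeTurck and Gordon \cite{DG} and B\'erard \cite{B} related this to Sunada's method \cite{S} through a weighted count of conjugacy classes.

Gornet, generalizing the Heisenberg examples of \cite{GW2}, found a construction that does not need representation equivalence. Call $G$ \emph{strictly nonsingular} if the center $\fz$ of its Lie algebra $\fg$ is contained in $[X,\fg]$ for every noncentral $X$. Her theorem \cite[Theorem 3.2]{Gt1} says that in such a group the following implication holds, where bars denote passage to $G/Z(G)$:
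\begin{equation}\label{gornet}
\left.\begin{aligned}\Gamma_1\cap Z(G)&=\Gamma_2\cap Z(G)\\
\spec(\bar\Gamma_1\bs\bar G,\bar g)&=\spec(\bar\Gamma_2\bs\bar G,\bar g)\end{aligned}\right\}
\ \Longrightarrow\ \spec(\Gamma_1\bs G,g)=\spec(\Gamma_2\bs G,g).
\end{equation}
The proof rests on the Moore--Wolf theory of square integrable representations \cite{MW}. The hypotheses involve $g$ only through $\bar g$, so the conclusion holds for every metric $g$ inducing $\bar g$.

Our main result, Theorem \ref{main}, determines all pairs of lattices with this last property. The group $G$ is any simply connected nilpotent group, and the center is replaced by any rational normal subgroup $N$. The two nilmanifolds are isospectral for every lift of a metric on $G/N$ if and only if their quotients by $N$ are isospectral and the two lattices give equal weight to each conjugacy class that is not a union of cosets of $N$. When the condition fails, almost every lift separates the spectra. For strictly nonsingular $G$ and $N=Z(G)$ we obtain Gornet's theorem together with a converse. For $N=G$ we obtain a converse to the result of Gordon and Wilson: lattices that are isospectral for a generic left invariant metric are representation equivalent.

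The sufficiency of the condition is proved by a relative form of the trace formula argument of \cite{DG,B}. The main work is in the necessity. The closest earlier result that we know is Pesce's generic converse to Sunada's theorem \cite{P}, for a finite group acting on a closed manifold. There the metric ranges over an infinite dimensional space, while here only finitely many parameters are available. We decompose along a central torus, as in \cite{GW2,Go,Gt1}. Tilting the horizontal distribution then adds an imaginary first order term to the Laplacian. Analytic continuation turns this term into a real drift, and heat kernels with drift can be used to approximate any test function on $G$.

The notation is fixed in Section 2 and the criterion is proved in Section 3. In Section 4 we fix one arbitrary metric. We show that \eqref{gornet} holds throughout a commensurability class of lattices if and only if $\fz\subset[X,\fg]$ for all \emph{rational} noncentral $X$. Section 5 contains the examples of Table I.

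\begin{center}
\medskip
Table I: Examples\\[4pt]
\small
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & Group & Dimension & Isospectral & Isospectral & Rep.\ equivalent\\
 & & & on functions & on forms & in $G$\\ \hline
I (finite families) & $k$-step, $k\ge3$ & $k+1$ & Yes & No ($p=1$) & No\\ \hline
II (deformation) & $4$-step & $13$ & Yes & Yes (all $p$) & No\\ \hline
III (pair, every $g$) & solvable & $5$ & Yes & Yes (all $p$) & No\\ \hline
\end{tabular}
\medskip
\end{center}

Example I gives arbitrarily large isospectral families in every step $k\ge3$, in the least dimension that a $k$-step nilmanifold can have. In particular it gives four-dimensional examples; those of \cite{Gt1} have dimensions five and seven. The one-form spectra are compared in the Appendix.

Example II concerns deformations. Ouyang and Pesce \cite{OP} proved that isospectral deformations of two-step nilmanifolds come from almost inner automorphisms. Gornet \cite{Gt2} used \eqref{gornet} to show that this fails in step three. The one-form spectrum varies along her deformations, and she conjectured \cite[Section 1]{Gt2} that a continuous family of nilmanifolds that is isospectral on both functions and one-forms must arise from the Gordon--Wilson method. Example II shows that this is false even if all $p$-form spectra are constant. We know of no earlier counterexample.

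Example III shows that the necessity in Theorem \ref{main} does not extend to all solvable groups.

\section{Background and Notation}

Except in Example III, $G$ is a simply connected nilpotent Lie group of dimension $d$ with a fixed Haar measure. Put $\fg^{(0)}=\fg$ and $\fg^{(j+1)}=[\fg,\fg^{(j)}]$. We refer to \cite{CG} for the standard facts on nilpotent groups used below.

A left invariant metric $g$ with orthonormal basis $E_1,\dots,E_d$ has Laplacian $\Delta=-\sum E_j^2$. We parametrize $g$ by the positive definite tensor $\sum E_j\otimes E_j\in S^2\fg$.

A connected normal subgroup $N=\exp\fn$ is \emph{rational} for a lattice $\Gamma$ if $\Gamma\cap N$ is cocompact in $N$. Equivalently, $\fn$ is spanned by elements of $\fg_\Q=\operatorname{span}_\Q\log\Gamma$. The center and $[G,G]$ are rational, and so is an intersection of rational subgroups. For rational $N$, the image $\bar\Gamma$ of $\Gamma$ is a lattice in $\bar G=G/N$. A \emph{lift} of a left invariant metric $\bar g$ on $\bar G$ is a left invariant metric on $G$ that makes $G\to\bar G$ a Riemannian submersion. The lifts are the positive definite elements of one fiber of $S^2\fg\to S^2(\fg/\fn)$. They form a convex open subset of an affine space, which we equip with Lebesgue measure.

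Let $\rho$ be the representation of $G$ on $L^2(\Gamma\bs G)$ by right translation. It is a direct sum of irreducible representations with finite multiplicities. Write
\[
L^2(\Gamma\bs G)=\cH'\oplus\cH'',
\]
where $\cH'=L^2(\bar\Gamma\bs\bar G)$ is the space of $N$-fixed vectors. Then $\cH''$ is the sum of the irreducible subrepresentations that are nontrivial on $N$. For any lift of $\bar g$, the Laplacian on $\cH'$ is that of $(\bar\Gamma\bs\bar G,\bar g)$. The Laplacian on $p$-forms is given by an element of $U(\fg)\otimes\operatorname{End}\Lambda^p\fg^*$. Its spectrum on $\cH''\otimes\Lambda^p\fg^*$ therefore depends only on $g$ and the equivalence class of the representation $\cH''$; see \cite{GW1}.

Define a positive Radon measure $D$ on $G$ by
\[
D(f)=\int_{\Gamma\bs G}\sum_{\gamma\in\Gamma}f(x^{-1}\gamma x)\,dx .
\]
It is conjugation invariant. It is also \emph{tempered}, meaning that the mass of $\{\|\log x\|\le R\}$ grows at most polynomially in $R$. For a Schwartz function $f$, the operator $\rho(f)$ has the smooth kernel $\sum_\gamma f(x^{-1}\gamma y)$, so $\tr\rho(f)=D(f)$. The same formula on $\bar G$, applied to the integral of $f$ over the cosets of $N$, gives $\tr(\rho(f)|_{\cH'})=D'(f)$ for a tempered, right $N$-invariant measure $D'$. Thus $D''=D-D'$ satisfies
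\begin{equation}\label{trace}
\tr(\rho(f)|_{\cH''})=D''(f).
\end{equation}

Each conjugacy class $C$ of $G$ is a closed submanifold. It carries a conjugation invariant measure $\mu_C$, unique up to a scalar. We fix these scalars once and for all, taking unit masses at central points. Since $\Gamma$ is cocompact, a compact set meets only finitely many of the classes that meet $\Gamma$. Hence $D$ is a locally finite sum
\[
D=\sum_C w(C)\,\mu_C .
\]
We call $w(C)$ the \emph{weight} of $C$. It is positive exactly when $C$ meets $\Gamma$, and $w(\{z\})=\vol(\Gamma\bs G)$ for $z\in\Gamma\cap Z(G)$. Unfolding the integral shows that $w(C)$ is the sum of the suitably normalized covolumes of the centralizers $\Gamma_\gamma\subset G_\gamma$, taken over the $\Gamma$-conjugacy classes in $C\cap\Gamma$. These are the weights of \cite{DG}. When two lattices $\Gamma_1,\Gamma_2$ are present, we attach a subscript $i$ to each of these objects.

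\begin{lemma}\label{holo}
Let $L=\sum a_{jk}E_jE_k+Y$, where $(a_{jk})$ is a complex symmetric matrix with positive definite real part and $Y\in\fg\otimes\C$. For each bounded operator $P$ on $L^2(\Gamma\bs G)$, the trace of $e^LP$ is a holomorphic function of $((a_{jk}),Y)$.
\end{lemma}

\begin{proof}
The operators $-L$ come from a holomorphic family of closed sectorial forms on the Sobolev space $H^1$. So $e^{L}$ is holomorphic in operator norm, and for fixed $m$ the maps $e^{L/m}:L^2\to H^1$ are locally uniformly bounded \cite[VII.4, IX.1--2]{K}. The inclusion $H^1\to L^2$ is in the Schatten class of order $m$ if $m>d$. Hence $e^L=(e^{L/m})^m$ is locally bounded in trace norm. Now apply Vitali's theorem to the partial sums of the trace.
\end{proof}

Finally we need heat kernels with drift. Fix $g$, and let $B_s$ be standard Brownian motion in $\fg$. For $Y\in\fg$ and $\varepsilon=\sqrt{2t}\ge0$, put $\eta_s=sY+\varepsilon B_s$. The solution of the Stratonovich equation $x_s^{-1}\circ dx_s=d\eta_s$, $x_0=e$, is the diffusion generated by $-t\Delta+Y$. Its logarithm $U_s$ satisfies
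\begin{equation}\label{sde}
dU_s=d\eta_s+\sum_{r\ge1}b_r(\ad U_s)^r\circ d\eta_s,\qquad\text{where}\quad \frac z{1-e^{-z}}=1+\sum_{r\geq1}b_rz^r.
\end{equation}
Modulo $\fg^{(j+1)}$, the sum involves $U_s$ and $\eta_s$ only modulo $\fg^{(j)}$. The equation is therefore solved by successive integrations, as in \cite{Y}. Thus $U_s$ is a polynomial of bounded degree in $(\varepsilon,Y)$. Its coefficients are linear combinations of iterated integrals of $(s,B_s)$, and each of their moments is bounded for $0\le s\le2$.

For $t>0$ let $h_{t,Y}$ be the density of $x_1$, so that
\[
\rho(h_{t,Y})=e^{-t\Delta+Y}.
\]
The densities of the $x_s$ solve a left invariant parabolic equation. Interior estimates bound each left invariant derivative of $h_{t,Y}$ at $x$ by a constant times $\int_0^2\mathbf P(\operatorname{dist}(x_s,x)<1)\,ds$. By the moment bounds, $h_{t,Y}$ is a Schwartz function, with bounds that are locally uniform in $Y$ for fixed $t$. Since the law of $x_1$ depends continuously on $Y$, it also follows that $h_{t,Y}(x)$ is continuous in $(Y,x)$.

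\section{A Criterion for Isospectrality of Nilmanifolds}

\begin{definition}
Let $N$ be a connected normal subgroup of $G$. A conjugacy class $C$ is \emph{$N$-saturated} if $CN=C$. Equivalently, the class of $\exp X$ is $N$-saturated if $\fn\subset[X,\fg]$.
\end{definition}

To see the equivalence, note that $\exp(X)N=\exp(X+\fn)$ and that $[X,\fg]$ is the tangent space of $\log C$ at $X$. If it contains the ideal $\fn$, then so does every tangent space of $\log C$. This closed submanifold is then invariant under translation by $\fn$. The converse is clear.

\begin{theorem}\label{main}
Let $\Gamma_1$ and $\Gamma_2$ be lattices in a simply connected nilpotent Lie group $G$. Let $N$ be a nontrivial connected normal subgroup that is rational for both, and let $\bar g$ be a left invariant metric on $\bar G=G/N$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\spec(\Gamma_1\bs G,g)=\spec(\Gamma_2\bs G,g)$ for every lift $g$ of $\bar g$.
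\item[(b)] The same equality holds for a set of lifts of positive measure.
\item[(c)] $\spec(\bar\Gamma_1\bs\bar G,\bar g)=\spec(\bar\Gamma_2\bs\bar G,\bar g)$, and $w_1(C)=w_2(C)$ for every conjugacy class $C$ that is not $N$-saturated.
\item[(d)] $\spec(\bar\Gamma_1\bs\bar G,\bar g)=\spec(\bar\Gamma_2\bs\bar G,\bar g)$, and the representations of $G$ on $\cH_1''$ and $\cH_2''$ are equivalent.
\end{enumerate}
If these conditions fail, the lifts for which the two spectra agree lie in a proper real analytic subset of the space of lifts.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We deduce the theorem from two lemmas, which are proved afterwards.

\begin{lemma}\label{weights}
The following are equivalent: {\rm(i)} the representations $\cH_1''$ and $\cH_2''$ are equivalent; {\rm(ii)} $D_1''=D_2''$; {\rm(iii)} $w_1(C)=w_2(C)$ for every class $C$ that is not $N$-saturated.
\end{lemma}

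\begin{lemma}\label{central}
If $N$ is central, then {\rm(a)} implies {\rm(d)}.
\end{lemma}

Lemma \ref{weights} shows that (c) and (d) are equivalent. Condition (d) gives equal spectra on $\cH_1'$ and $\cH'_2$ and on $\cH_1''$ and $\cH_2''$, so it implies (a). Clearly (a) implies (b).

If (a) fails, then for some $t>0$ the difference of the two traces of $e^{-t\Delta}$ is not identically zero on the connected space of lifts. It is real analytic by Lemma \ref{holo}. Its zero set has measure zero and contains every lift for which the spectra agree. This proves the last assertion and shows that (b) implies (a).

It remains to prove that (a) implies (d) in general. We use induction on $\dim N$. The subgroup $N_1=N\cap Z(G)$ is nontrivial, connected, and rational for both lattices. By Lemma \ref{central} we may assume $N_1\ne N$. Let $g'$ be any lift of $\bar g$ to $G/N_1$. Every lift of $g'$ to $G$ is a lift of $\bar g$, so Lemma \ref{central} applies to $N_1$ and $g'$. It shows that each irreducible representation that is nontrivial on $N_1$ has the same multiplicity in $\rho_1$ and $\rho_2$. It also shows that the images of the lattices in $G/N_1$ are isospectral for $g'$. Since $g'$ was arbitrary, (a) holds for the subgroup $N/N_1$ of $G/N_1$. By induction, the quotients by $N$ are isospectral, and the multiplicities also agree for representations that are trivial on $N_1$ but not on $N$. This is (d).
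\end{proof}

\begin{proof}[Proof of Lemma \ref{weights}]
Two unitary representations in which every $f\in C_c^\infty(G)$ acts by a trace class operator are equivalent if and only if their traces agree \cite[Lemma 16.1.1]{JL}. So (i) and (ii) are equivalent by \eqref{trace}. Put $E=D_1-D_2$.

Assume (ii). Then $E=D_1'-D_2'$ is right $N$-invariant, and so is its support. The support is the disjoint, locally finite union of the closed classes $C$ with $w_1(C)\ne w_2(C)$. Cosets of $N$ are connected, so each of these classes is $N$-saturated. This is (iii).

Assume (iii). If $C$ is $N$-saturated, then the nilpotent group $\{(a,b)\in G\times G:aN=bN\}$ acts transitively on $C$ by $x\mapsto axb^{-1}$. This group and its closed subgroups are unimodular, so the action preserves a measure. That measure is conjugation invariant, hence a multiple of $\mu_C$. Thus $\mu_C$ is right $N$-invariant, and by (iii) so is $E$.

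Let $\nu$ be a compactly supported probability measure on $N$ whose support is a neighborhood of $e$ in $N$. Let $\check\nu$ be its image under inversion, and put $\sigma=\nu*\check\nu$. Then $\rho_i(\sigma)$ is a positive contraction. A vector fixed by it is fixed by the support of $\sigma$, which generates $N$. Hence $\rho_i(\sigma)^m$ tends strongly to the projection onto $\cH_i'$. For $f\in C_c^\infty(G)$ the operators $\rho_i(f)$ are of trace class, so
\[
E(f)=E(f*\sigma^{*m})=\tr\big(\rho_1(f)\rho_1(\sigma)^m\big)-\tr\big(\rho_2(f)\rho_2(\sigma)^m\big)\longrightarrow D_1'(f)-D_2'(f).
\]
This is (ii).
\end{proof}

The proof of Lemma \ref{central} uses the following uniqueness property, which holds for any one fixed metric.

\begin{lemma}\label{drift}
Let $\mu$ be a signed Radon measure on $G$ with $|\mu|$ tempered. If $\mu(h_{t,Y})=0$ for all $t>0$ and all $Y\in\fg$, then $\mu=0$.
\end{lemma}

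\begin{proof}
Write $U_1=\Psi_\varepsilon(Y)$ for the solution of \eqref{sde} at time one. Then $\Psi_\varepsilon$ is a random polynomial map of $\fg$, and $\Psi_0$ is the identity. By \eqref{sde}, $\Psi_\varepsilon(Y)-Y$ modulo $\fg^{(j+1)}$ depends only on $Y$ modulo $\fg^{(j)}$. So almost surely $\Psi_\varepsilon$ is a bijection with Jacobian one, and $\Psi_\varepsilon^{-1}(U)$ is polynomial in $(\varepsilon,U)$.

Let $\varphi\in C_c(\fg)$ and $0<\varepsilon=\sqrt{2t}\le1$. Put $f_\varepsilon=\int\varphi(Y)h_{t,Y}\,dY$. By Fubini's theorem, $\mu(f_\varepsilon)=0$. For $\psi\in C_c(\fg)$, with Lebesgue measure on $\fg$ corresponding to Haar measure,
\[
\int\psi(U)f_\varepsilon(\exp U)\,dU=\mathbf E\int\psi(\Psi_\varepsilon(Y))\varphi(Y)\,dY=\int\psi(U)\,\mathbf E\,\varphi(\Psi_\varepsilon^{-1}(U))\,dU .
\]
Therefore
\[
f_\varepsilon(\exp U)=\mathbf E\,\varphi(\Psi_\varepsilon^{-1}(U)).
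\]
This holds for every $U$, because both sides are continuous. It follows that $f_\varepsilon(\exp U)\to\varphi(U)$ for every $U$ as $\varepsilon\to0$.

Let $M$ be the supremum of $\|\Psi_\varepsilon(Y)\|$ over $0\le\varepsilon\le1$ and $Y\in\operatorname{supp}\varphi$. This random variable has moments of all orders, and
\[
|f_\varepsilon(\exp U)|\le\|\varphi\|_\infty\,\mathbf P(M\ge\|U\|).
\]
The right side decreases faster than any power of $\|U\|$, so it is $|\mu|$-integrable. Dominated convergence gives $\mu(\varphi\circ\log)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{central}]
Let $L_i^*\subset\fn^*$ be the lattice dual to $\log(\Gamma_i\cap N)$. For $\lambda\in L_1^*\cup L_2^*$, let $\cH_{i,\lambda}\subset L^2(\Gamma_i\bs G)$ be the subspace on which each $\exp W\in N$ acts by $e^{2\pi\sqrt{-1}\lambda(W)}$. It is zero if $\lambda\notin L_i^*$. We have $\cH_i'=\cH_{i,0}$ and $\cH_i''=\bigoplus_{\lambda\ne0}\cH_{i,\lambda}$.

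Choose an inner product on $\fn$ for which two elements of the countable set $L_1^*\cup L_2^*$ have equal norms only if they agree up to sign. This excludes only countably many hyperplanes of quadratic forms on $\fn^*$. Let $W_1,\dots,W_q$ be an orthonormal basis of $\fn$, and let $X_1,\dots,X_m\in\fg$ project to an orthonormal basis for $\bar g$. For $V_1,\dots,V_m\in\fn$ and $s>0$, the vectors $X_j+V_j$ and $\sqrt s\,W_k$ form an orthonormal basis for a lift of $\bar g$. Its Laplacian on $\cH_{i,\lambda}$ is
\[
-\sum_j(X_j+\sqrt{-1}\,\xi_j)^2+4\pi^2s\|\lambda\|^2,\qquad \xi_j=2\pi\lambda(V_j).
\]
Let $\theta_i(\lambda,\xi,t)$ be the trace of $\exp\big(t\sum_j(X_j+\sqrt{-1}\,\xi_j)^2\big)$ on $\cH_{i,\lambda}$. By (a),
\[
\sum_\lambda e^{-4\pi^2ts\|\lambda\|^2}\big(\theta_1(\lambda,2\pi\lambda(V),t)-\theta_2(\lambda,2\pi\lambda(V),t)\big)=0\qquad\text{for all }s>0.
\]
Complex conjugation commutes with the Laplacian and exchanges $\cH_{i,\lambda}$ with $\cH_{i,-\lambda}$. So the terms for $\lambda$ and $-\lambda$ are equal. The series converges absolutely, its exponents form a discrete set, and distinct pairs $\pm\lambda$ have distinct exponents. Letting $s\to\infty$, we find successively that every term vanishes.

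The term $\lambda=0$ shows that the quotient nilmanifolds are isospectral. For $\lambda\ne0$, the vector $2\pi\lambda(V)$ is an arbitrary element of $\R^m$. Thus
\begin{equation}\label{theta}
\theta_1(\lambda,\xi,t)=\theta_2(\lambda,\xi,t)\qquad(\lambda\neq0,\ \xi\in\R^m,\ t>0).
\end{equation}

Now let $\Delta$ be the Laplacian of the lift with all $V_j=0$ and $s=1$. Let $Y=\sum y_jX_j+W$ with $W\in\fn$. If $y_j=2t\sqrt{-1}\,\xi_j$, then on $\cH_{i,\lambda}$ the operator $-t\Delta+Y$ differs from $t\sum(X_j+\sqrt{-1}\,\xi_j)^2$ by a scalar independent of $i$. By \eqref{theta}, the traces of $e^{-t\Delta+Y}$ on $\cH_{1,\lambda}$ and $\cH_{2,\lambda}$ agree for all purely imaginary $y$. By Lemma \ref{holo} they agree for all $y\in\C^m$, and in particular for real $y$. Summing over $\lambda\ne0$ and using \eqref{trace}, we obtain
\[
D_1''(h_{t,Y})=D_2''(h_{t,Y})\qquad(t>0,\ Y\in\fg).
\]
Lemma \ref{drift} gives $D_1''=D_2''$, and Lemma \ref{weights} gives (d). This completes the proofs of Lemma \ref{central} and Theorem \ref{main}.
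\end{proof}

Taking $N=G$ gives the following.

\begin{corollary}\label{generic}
Two lattices in a simply connected nilpotent Lie group are representation equivalent if and only if their quotients are isospectral on functions for a set of left invariant metrics of positive measure.
\end{corollary}

The next corollary constructs isospectral pairs without any computation of weights. Gornet's theorem is the case in which $H=N=Z(G)$ and $G$ is strictly nonsingular.

\begin{corollary}\label{construct}
In the setting of Theorem \ref{main}, let $H$ be a closed normal subgroup of $G$ containing $N$. Suppose that $\Gamma_1\cap H=\Gamma_2\cap H$ and that $\fn\subset[\log\gamma,\fg]$ for every $\gamma\in\Gamma_1\cup\Gamma_2$ outside $H$. If $\spec(\bar\Gamma_1\bs\bar G,\bar g)=\spec(\bar\Gamma_2\bs\bar G,\bar g)$, then conditions {\rm(a)--(d)} hold.
\end{corollary}

\begin{proof}
A class outside $H$ is either $N$-saturated or has weight zero for both lattices. So it suffices to show that $D_1$ and $D_2$ agree on $H$.

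The isospectral quotients have equal volumes, and $\Gamma_1\cap N=\Gamma_2\cap N$. Hence $\vol(\Gamma_1\bs G)=\vol(\Gamma_2\bs G)$. Let $S$ be the normalizer of $\Lambda=\Gamma_i\cap H$ in $G$. It is a closed subgroup containing both lattices. For $f\in C_c(G)$ we have
\[
\int_Hf\,dD_i=\int_{\Gamma_i\bs G}F(x)\,dx,\qquad F(x)=\sum_{\gamma\in\Lambda}f(x^{-1}\gamma x),
\]
and $F$ is a function on $S\bs G$. The measures on $\Gamma_1\bs G$ and $\Gamma_2\bs G$ push forward to invariant measures on $S\bs G$ of equal mass. These coincide, so the two integrals are equal.
\end{proof}

\begin{corollary}\label{converse}
Let $G$ be strictly nonsingular and let $\bar g$ be a left invariant metric on $G/Z(G)$. The two hypotheses of \eqref{gornet} are necessary, as well as sufficient, for $\Gamma_1\bs G$ and $\Gamma_2\bs G$ to be isospectral for a set of lifts of $\bar g$ of positive measure.
\end{corollary}

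\begin{proof}
Sufficiency is Corollary \ref{construct}. A central point $z$ is a class that is not $Z(G)$-saturated, and $w_i(\{z\})>0$ exactly when $z\in\Gamma_i$. So (c) implies both hypotheses.
\end{proof}

\section{Sharpness of the Hypotheses}

We now fix the metric and ask for which groups \eqref{gornet} is true. The answer does not depend on the metric. We allow any central $N$, so as to cover both $G/Z(G)$ and the quotient by the last term of the lower central series. These two quotients coincide for strictly nonsingular groups.

\begin{theorem}\label{sharp}
Let $G$ be a simply connected nilpotent Lie group with a lattice $\Gamma$ and any left invariant metric $g$. Let $N$ be a nontrivial rational central subgroup, and let bars denote passage to $G/N$. Then \eqref{gornet} holds for all pairs of lattices commensurable with $\Gamma$ if and only if
\begin{equation}\label{rational}
\fn\subset[X,\fg]\quad\text{for every noncentral }X\in\fg_\Q .
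\end{equation}
If \eqref{rational} fails, there is a counterexample to \eqref{gornet} with $\bar\Gamma_1=\bar\Gamma_2$.
\end{theorem}

\begin{remark}
For $N=Z(G)$, condition \eqref{rational} is weaker than strict nonsingularity. Let $\mathfrak h$ be nonabelian and strictly nonsingular, with rational form $\mathfrak h_\Q$, and let $F$ be a totally real number field of degree $m\ge2$. Then $\mathfrak h_\Q\otimes F$ is a rational form of $\mathfrak h^{m}$. All $m$ components of a noncentral rational element are noncentral, so \eqref{rational} holds. But $\mathfrak h^m$ is not strictly nonsingular.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
The lattices commensurable with $\Gamma$ are those contained in $\exp\fg_\Q$. If \eqref{rational} holds, apply Corollary \ref{construct} with $H=Z(G)$.

Suppose that \eqref{rational} fails. Then there are a noncentral $X\in\fg_\Q$, a vector $W\in\fn\cap\fg_\Q$, and a rational linear form $\lambda$ such that $\lambda([X,\fg])=0$ and $\lambda(W)\ne0$.

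\emph{Step 1: the lattices.} Choose a basis of $\fg_\Q$ that contains $X$ and contains a basis of $\fz$ including $W$. Multiply all of its members, $X$ and $W$ included, by a suitable integer. Their integer span $\Lambda$ then satisfies $[\Lambda,\Lambda]\subset\kappa\Lambda$, where $\kappa$ is a common denominator for the coefficients, up to degree $d$, of the Campbell--Baker--Hausdorff series, of $e^z$, and of $z/(e^z-1)$. Thus $\Gamma_*=\exp\Lambda$ is a lattice and $\Ad(\Gamma_*)$ preserves $\Lambda$. Rescale $\lambda$ to be integral on $\Lambda$.

For a prime $\ell$ and $0\le j<\ell$, put
\[
\Lambda^j=\Z(X+jW)+\ell\Lambda,\qquad\Gamma^j=\exp\Lambda^j .
\]
Since $[\Lambda^j,\Lambda^j]\subset\ell\kappa\Lambda$, each $\Gamma^j$ is a lattice. These $\ell$ lattices have the same image in $G/N$. They have the same intersection with the center, namely $\exp(\ell\Lambda\cap\fz)$. In particular they have the same covolume.

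\emph{Step 2: some $\Gamma^j$ has no short elements.} Write $|x|=\operatorname{dist}(e,x)$ and fix $R>0$. We claim that, for large $\ell$, there is a $j$ such that $|x^{-1}\gamma x|>R$ for all $x\in G$ and all $\gamma\ne e$ in $\Gamma^j$.

Write $G=\Gamma_*K$ with $K$ compact. Let $\mathcal F$ be the set of nonzero $U\in\Lambda$ such that $|y^{-1}\exp(U)y|\le R$ for some $y\in K$. This set is finite and independent of $\ell$. Take $\ell>\#\mathcal F$ so large that $\ell\nmid\lambda(W)$ and $\mathcal F\cap\ell\Lambda=\emptyset$. If the claim fails for $j$, then $\Ad(\Gamma_*)U$ meets $\Lambda^j$ for some $U\in\mathcal F$. It suffices to show that each $U$ does this for at most one $j$.

Suppose that $\Ad(\Gamma_*)U$ meets both $\Lambda^j$ and $\Lambda^{j'}$. Since $U\notin\ell\Lambda$, there are $Y\in\Lambda$ and an integer $a$ with
\[
e^{\ad Y}(X+jW)\equiv a(X+j'W)\pmod{\ell\Lambda}.
\]
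In $\Lambda/(\ell\Lambda+\Z W)$ the vector $X$ is then a nonzero eigenvector of a unipotent map, so $a\equiv1$. Hence $(e^{\ad Y}-1)X\equiv(j'-j)W$. The operator $\ad Y/(e^{\ad Y}-1)$, defined by its power series, preserves $\Lambda$ and fixes $W$. Applying it gives $[Y,X]\equiv(j'-j)W$. Applying $\lambda$ gives $\ell\mid(j'-j)\lambda(W)$, so $j=j'$. This proves the claim.

\emph{Step 3: the heat traces.} We use the Gaussian estimates \cite[Chapter IV]{VSC}: there is a constant $c\geq1$, depending only on $(G,g)$, such that
\[
c^{-1}t^{-d/2}e^{-c|x|^2/t}\le h_{t,0}(x)\le c\,t^{-d/2}e^{-|x|^2/(ct)}\qquad(0<t\le1).
\]
Take $R=3c\|X\|$, and choose $\ell$ and $j$ by Step 2. The heat trace of a lattice is $D(h_{t,0})$. The class $\{e\}$ contributes equally for $\Gamma^0$ and $\Gamma^j$. Since $\exp X\in\Gamma^0$, the other classes contribute at least a positive constant times $t^{-d/2}e^{-4c\|X\|^2/t}$ for $\Gamma^0$. For $\Gamma^j$ they contribute at most
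\[
c\,t^{-d/2}e^{-R^2/(2ct)}\int_G e^{-|x|^2/(2c)}\,dD(x)=O\big(t^{-d/2}e^{-9c\|X\|^2/(2t)}\big).
\]
So the two heat traces differ for small $t$.
\end{proof}

One cannot replace the set of lifts in Corollary \ref{converse} by a single lift. For instance, the complex Heisenberg group with its standard metric has isometric automorphisms that rotate the center, and these move $\Gamma\cap Z(G)$. When the center is a line, however, it is enough to vary its length.

\begin{proposition}\label{finite}
Let $G$ be nonabelian with one-dimensional center, and let $g$ be a left invariant metric. Let $g_s$ be obtained from $g$ by dividing the metric on $\fz$ by $s>0$, leaving $\fz^\perp$ and its metric unchanged. Unless both hypotheses of \eqref{gornet} hold, $(\Gamma_1\bs G,g_s)$ and $(\Gamma_2\bs G,g_s)$ are isospectral for only finitely many $s$.
\end{proposition}

\begin{proof}
The Laplacian of $g_s$ is $\Delta_h-sW^2$, where $W$ is a unit central vector for $g$ and $\Delta_h$ is the sub-Laplacian of $\fz^\perp$. Since $\fz\subset[\fg,\fg]$, the space $\fz^\perp$ generates $\fg$. By H\"ormander's theorem, $\Delta_h$ has compact resolvent. Let $\Sigma$ be the set of pairs $(a,b)$ whose multiplicities as joint eigenvalues of $(-W^2,\Delta_h)$ differ for the two lattices. If $\Sigma$ is empty, then the pairs with $a=0$ show that the quotients are isospectral, and the least positive $a$ shows that $\Gamma_1\cap Z(G)=\Gamma_2\cap Z(G)$.

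Otherwise, choose $(a_0,b_0)\in\Sigma$ with $a_0$ minimal. For every $s$, the function $sa+b$ attains its minimum on $\Sigma$, and all minimizers lie in the finite set $\Sigma\cap\{b\le b_0\}$. If the spectra agree, there must be at least two minimizers. Two distinct points determine at most one such $s$.
\end{proof}

We have not been able to decide whether these exceptional values of $s$ can occur for a strictly nonsingular group.

\section{New Examples}

\subsection*{Example I}
Fix $k\ge3$. Let $\fg$ have basis $X,Y_1,\dots,Y_k$ and nonzero brackets
\[
[X,Y_j]=Y_{j+1}\qquad(1\le j<k).
\]
Let $g$ make this basis orthonormal. The group $G$ is $k$-step nilpotent. It is not strictly nonsingular, since $Y_k\notin[Y_1,\fg]$. Let $\fa$ be the abelian ideal spanned by the $Y_j$.

Let $q$ be a product of $m$ distinct primes congruent to $1$ modulo $4$. Let $\Lambda$ be the integer span of the vectors $(e^{\ad X}-1)^j(qY_1)$, $0\le j<k$. This is a lattice in $\fa$ preserved by $e^{\pm\ad X}$. For each of the $2^m$ integers $r$ with $0<r<q$ and $r^2\equiv-1\pmod q$, let $\Gamma_r$ be the lattice generated by $\exp\Lambda$ and $\exp(X+rY_1)$.

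\begin{proposition}\label{filiform}
The nilmanifolds $(\Gamma_r\bs G,g)$ are isospectral on functions.
\end{proposition}

\begin{proof}
We apply Corollary \ref{construct} with $N=[G,G]$ and $H=\exp\fa$. We have $\Gamma_r\cap H=\exp\Lambda$ for every $r$, and $[U,\fa]=\fn$ for every $U\notin\fa$. The quotient $\bar G$ is the Euclidean plane, and
\[
\bar\Gamma_r=\{(a,b)\in\Z^2:b\equiv ra\ (\mathrm{mod}\ q)\}.
\]
Since $r^2\equiv-1$, this lattice is invariant under $(a,b)\mapsto(-b,a)$. It is thus an ideal of index $q$ in the Gaussian integers, and so a square lattice of side $\sqrt q$. The quotient tori are therefore isometric.
\end{proof}

\begin{proposition}\label{oneforms}
If $r'\not\equiv\pm r\pmod q$, then $(\Gamma_r\bs G,g)$ and $(\Gamma_{r'}\bs G,g)$ have different one-form spectra.
\end{proposition}

The proof is in the Appendix. We obtain $2^{m-1}$ isospectral, pairwise nonisometric nilmanifolds of dimension $k+1$. The first case is $q=65$, $r=8$, $r'=18$.

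\subsection*{Example II}
Let $\mathfrak{su}(3)=\fk\oplus\fp$ be the decomposition associated with the complex projective plane. Thus $\fp=\C^2$, the adjoint action on $\fp$ identifies $\fk$ with $\mathfrak u(2)$, and $[\fp,\fp]=\fk$, $[\fk,\fp]=\fp$. Commuting elements of $\fp$ are linearly dependent over $\R$. The group $U(2)$ acts by automorphisms, in the standard way on $\fp$ and by conjugation on $\fk$.

With $T$ an indeterminate, put
\[
\fg=\fp T\oplus\fk T^2\oplus\fp T^3\oplus(\fk/[\fk,\fk])T^4,\qquad[xT^a,yT^b]=[x,y]T^{a+b},\quad T^5=0.
\]
This is a quotient of a subalgebra of $\mathfrak{su}(3)[T]$. It is four-step nilpotent of dimension $4+4+4+1=13$, and $U(2)$ acts on it by automorphisms. Its structure constants are rational in a suitable basis, so $G$ has lattices. The last summand is a line $\R W$ fixed by $U(2)$. Writing $\langle\ ,\ \rangle$ for the real inner product on $\C^2$, we may scale $W$ so that
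\[
[vT,wT^3]=\langle iv,w\rangle W\qquad(v,w\in\fp).
\]

Let $J(z_1,z_2)=(-\bar z_2,\bar z_1)$. This map is skew-symmetric, anticommutes with $i$, and commutes with $SU(2)$. Put $\tilde v=vT+(Jv)T^3$ for $v\in\fp$. Define $g$ by declaring the four subspaces
\[
\{\tilde v:v\in\fp\},\qquad\fk T^2,\qquad\fp T^3,\qquad\R W
\]
orthogonal, with $\|\tilde v\|=\|v\|$ and with any $U(2)$-invariant inner products on the last three. Then $SU(2)$ acts by isometries of $g$.

Let $\Phi_s$ be the automorphism given by the scalar $e^{is}\in U(2)$. Take any lattice $\Gamma$, and put $\Gamma_s=\Phi_s(\Gamma)$. Recall that the Gordon--Wilson method replaces $\Gamma$ by $\Psi(\Gamma)$, where $\Psi$ is an automorphism of $G$ carrying each $\gamma\in\Gamma$ to a conjugate of $\gamma$. Such a $\Psi$ does not change the image of $\Gamma$ in $G/[G,G]$. More generally, representation equivalent lattices have the same image in $G/[G,G]$, because the same characters of $G$ occur in $\rho_1$ and $\rho_2$.

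\begin{theorem}\label{deform}
The nilmanifolds $(\Gamma_s\bs G,g)$, $s\in\R$, are isospectral on $p$-forms for every $p$. For all but finitely many $s$ modulo $\pi$, the manifold $(\Gamma_s\bs G,g)$ is not isometric to any $(\Gamma'\bs G,g)$ such that $\Gamma'$ and $\Gamma$ have the same image in $G/[G,G]$. In particular, the deformation does not arise from the Gordon--Wilson method.
\end{theorem}

\begin{proof}
\emph{Step 1: every conjugacy class is preserved by a circle in $U(2)$ on which the determinant is nontrivial.} Let $U=x_1T+x_2T^2+x_3T^3+cW$. If all $x_a$ vanish, there is nothing to prove. Otherwise let $x_a$ be the first nonzero coefficient. The map $\ad x_a$ is skew-symmetric on $\mathfrak{su}(3)$, so its kernel and image are complementary. Both are compatible with $\fk\oplus\fp$. For $a<b\le3$, conjugation by $\exp(yT^{b-a})$ adds $[y,x_a]$ to $x_b$ and does not change the earlier coefficients. After conjugating we may thus assume that $x_1,x_2,x_3$ all commute with $x_a$.

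If now $x_1=x_3=0$, the scalar circle fixes $U$. Otherwise there is a nonzero $v\in\fp$ with $x_1,x_3\in\R v$ and $[x_2,v]=0$. The stabilizer of $v$ in $U(2)$ is a circle conjugate to $\{\operatorname{diag}(1,e^{i\theta})\}$. Its Lie algebra contains $x_2$, so it fixes $U$.

\emph{Step 2: the spectra agree.} This is the argument of \cite{DG}, applied in effect to the isometry group $G\rtimes SU(2)$. In a left invariant frame, the heat kernel on $p$-forms of $(G,g)$ has the form $H_t(x^{-1}y)$, where $H_t$ is a rapidly decreasing function with values in $\operatorname{End}\Lambda^p\fg^*$. The function $f=\tr H_t$ is invariant under isometric automorphisms, and hence under $SU(2)$. The heat kernel of the quotient is obtained by summing over the lattice. Since $\Phi_s$ preserves Haar measure, the heat trace on $p$-forms of $\Gamma_s\bs G$ is
\[
\int_{\Gamma_s\bs G}\sum_{\gamma\in\Gamma_s}f(x^{-1}\gamma x)\,dx=\sum_Cw(C)\,\mu_C(f\circ\Phi_s),
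\]
where $w$ denotes the weights of $\Gamma$. Fix $C$. By Step 1, $\Phi_s=\alpha\beta$ with $\alpha\in SU(2)$ and with $\beta$ in a circle preserving $C$. This circle multiplies $\mu_C$ by a continuous positive character, which must be trivial. Hence
\[
\mu_C(f\circ\Phi_s)=\mu_C(f\circ\beta)=\mu_C(f),
\]
and the heat trace does not depend on $s$.

\emph{Step 3: if an isometric automorphism $\alpha$ induces $e^{i\theta}$ on $\fg/[\fg,\fg]=\fp$, then $\theta\in\pi\Z$.} The action of an automorphism on $\fg^{(3)}=\R W$ is determined by its action on $\fg/[\fg,\fg]$. So $\alpha W=\Phi_\theta W=W$. Also $\alpha$ preserves $[\fg,\fg]^\perp=\{\tilde v:v\in\fp\}$. It therefore preserves the form
\[
\frac{g([\tilde v,\tilde w],W)}{g(W,W)}=\langle iv,Jw\rangle+\langle iJv,w\rangle=2\langle iJv,w\rangle .
\]
Replacing $v,w$ by $e^{i\theta}v,e^{i\theta}w$ changes the right side to $2\langle e^{-2i\theta}iJv,w\rangle$. Hence $e^{2i\theta}=1$.

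\emph{Step 4: conclusion.} Suppose that $(\Gamma_s\bs G,g)$ is isometric to $(\Gamma'\bs G,g)$, where $\Gamma'$ and $\Gamma$ have the same image $L$ in $G/[G,G]=\fp$. Every isometry of $(G,g)$ is a left translation composed with an isometric automorphism \cite{W}. So $\Gamma_s$ is conjugate to $\alpha(\Gamma')$ for some isometric automorphism $\alpha$. If $\bar\alpha$ is the induced map of $\fp$, then $e^{is}L=\bar\alpha L$. Thus $\bar\alpha^{-1}e^{is}$ belongs to the finite group of orthogonal symmetries of $L$. If two parameters $s,s'$ give the same symmetry, then $e^{i(s-s')}$ is induced by an isometric automorphism. By Step 3, $s-s'\in\pi\Z$.
\end{proof}

\begin{remark}
This deformation satisfies condition (c) of Theorem \ref{main} with $N=\exp\R W$. Steps 1 and 2 apply equally to $G/N$. In the normal form of Step 1, if $x_1\ne0$ then $[U,ix_1T^3]$ is a nonzero multiple of $W$. If $x_1=0$ and $x_3\ne0$, the same is true of $[U,ix_3T]$. So a class that is not $N$-saturated has $x_1=x_3=0$ and is preserved by $\Phi_s$. Gornet's theorem does not apply, since $W\notin[xT^2,\fg]$ for $x$ in the center of $\fk$.
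\end{remark}

\subsection*{Example III}
Let $G=\R\ltimes\C^2$, where $t\in\R$ acts by $R_t=\operatorname{diag}(e^{it},e^{2it})$. The subgroup $A=2\pi\Z\times\C^2$ is abelian. Put $v=(1,1)$, and let $\Gamma_\pm\subset A$ be the lattice generated by $(2\pi,\pm v)$ and $10\,\Z[i]^2$. The next result shows that Corollary \ref{generic} fails for this solvable group.

\begin{proposition}
The manifolds $(\Gamma_+\bs G,g)$ and $(\Gamma_-\bs G,g)$ are isometric for every left invariant metric $g$, but $\Gamma_+$ and $\Gamma_-$ are not representation equivalent.
\end{proposition}

\begin{proof}
Let $X$ generate the factor $\R$, and let $\Phi(t,z)=(t,-z)$. Since $\ad X$ is invertible on $\C^2$, there is a $b\in\C^2$ such that $\Ad(b)X$ is $g$-orthogonal to $\C^2$. Let $I_b$ be conjugation by $b$. The automorphism $I_b\Phi I_b^{-1}$ fixes $\Ad(b)X$ and is $-1$ on $\C^2$, so it is an isometry. It agrees with $\Phi$ on $A$, and so carries $\Gamma_+$ to $\Gamma_-$.

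The conjugates of $(2\pi,v)$ are the points $(2\pi,R_tv)$. For all $t$ we have $0<\|R_tv+v\|<10$ in the standard norm. So this class meets $\Gamma_+$ and misses $\Gamma_-$. The two trace measures $D$, defined as in Section 2, are therefore different.
\end{proof}

\section*{Appendix: The One-Form Spectra in Example I}

\begin{proof}[Proof of Proposition \ref{oneforms}]
We reduce to the characters of $G$ and then use the transcendence of $\pi$. This method comes from the Appendix of \cite{Gt1}.

\emph{Step 1.} By Corollary \ref{construct}, the representations $\cH''$ of $\Gamma_r$ and $\Gamma_{r'}$ are equivalent. It suffices to compare the spectra on $\cH'\otimes\fg^*$. The space $\cH'$ has an orthogonal basis of characters $F_\tau$, where $\tau=AX+BY_1$ runs over the lattice dual to $\bar\Gamma_r$. This is a square lattice in $\Q^2$ of side $q^{-1/2}$.

Identify $\fg^*$ with $\fg$ by the metric. Since $\tau\perp[\fg,\fg]$, the Koszul formula gives $2\nabla_\tau=S_\tau$ on $\fg$, where $S_\tau=\ad\tau-(\ad\tau)^*$. For a function $F$ and a one-form $\omega$ we have $\Delta(F\omega)=(\Delta F)\omega+F\Delta\omega-2\nabla_{\operatorname{grad}F}\omega$. So the Laplacian on $F_\tau\otimes\fg^*$ has matrix $E_\tau(\pi)$, where
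\[
E_\tau(u)=4u^2\|\tau\|^2+Q-2iuS_\tau .
\]
Here $Q$ is the rational matrix of the Laplacian on left invariant one-forms.

\emph{Step 2.} Let $\tau,\tau'$ be rational with $\|\tau\|\ne\|\tau'\|$. For large real $u$, the eigenvalues of $E_\tau(u)$ are $4u^2\|\tau\|^2+O(u)$. So the resultant of the characteristic polynomials of $E_\tau(u)$ and $E_{\tau'}(u)$ is a nonzero element of $\Q(i)[u]$. It does not vanish at $\pi$. Hence $E_\tau(\pi)$ and $E_{\tau'}(\pi)$ have no common eigenvalue.

Suppose that the one-form spectra agree. Then the eigenvalues contributed by the four shortest nonzero vectors of each dual lattice agree. So $\sum\tr(Q-2iuS_\tau)^4$, summed over these four vectors, has the same value for $r$ and $r'$ at $u=\pi$. By transcendence, the two polynomials in $u$ are identical. Their coefficients of $u^4$ show that $\sum\tr S_\tau^4$ is the same for $r$ and $r'$.

\emph{Step 3.} Put $\tau^\perp=(-BX+AY_1)/\|\tau\|$. Then $\ad\tau$ kills $\tau$ and $Y_k$, sends $\tau^\perp$ to $\|\tau\|Y_2$, and sends $Y_j$ to $AY_{j+1}$ for $2\le j<k$. In the orthonormal basis $\tau,\tau^\perp,Y_2,\dots,Y_k$, the matrix $S_\tau$ is thus skew-symmetric and tridiagonal. Its subdiagonal entries are $0$, $\|\tau\|$, and $k-2$ copies of $A$. Such a matrix with subdiagonal entries $c_j$ has $\tr S^4=2\sum c_j^4+4\sum c_j^2c_{j+1}^2$. Hence
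\[
\tr S_\tau^4=2\|\tau\|^4+4\|\tau\|^2A^2+(6k-16)A^4 .
\]
Summing over the shortest vectors $\pm(A,B)$, $\pm(-B,A)$ gives
\[
16q^{-2}+(12k-32)(A^4+B^4).
\]
Since $12k\ne32$ and $A^2+B^2=1/q$, this number determines the unordered pair $\{|A|,|B|\}$. That pair determines the square lattice up to the reflection $(A,B)\mapsto(A,-B)$. The reflection carries $\bar\Gamma_r$ to $\bar\Gamma_{q-r}$. Therefore $r'\equiv\pm r\pmod q$.
\end{proof}

\end{document}
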